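# Sample and square: a short proof that random circulant graphs have Lovász number of order √n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandeira, Błasiok, Dmitriev, Faure, Kireeva and Kunisky proved that a dense random circulant graph $G$ on $n$ vertices satisfies $\sqrt n\le \mathbb E\,\vartheta(G)\le C\sqrt{n\log\log n}$. Their proof relies on the restricted isometry property of subsampled Fourier matrices. We give a one-page proof of the stronger bounds $\sqrt n\le \mathbb E\,\vartheta(G)\le 91\sqrt n$. The upper bound needs only the Cauchy–Schwarz inequality and one fourth-moment computation. The proof also applies to random Cayley graphs of every finite group.

## 1. Introduction

For a graph $G$ on $n$ vertices, let $\mathcal X(G)$ be the set of real symmetric $n\times n$ matrices $X$ such that

$$X\succeq 0,\qquad \operatorname{Tr}X=1,\qquad X_{ij}=0\ \text{ for every edge } ij \text{ of } G.$$

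The *Lovász number* [8] is $\vartheta(G)=\max_{X\in\mathcal X(G)}\operatorname{Tr}(XJ)$, where $J$ is the all-ones matrix.

Let $n=2m+1\ge3$ and $0<p\le1$. Take independent Bernoulli$(p)$ variables $\xi_1,\dots,\xi_m$. The *random circulant graph* $G_p$ has vertex set $\mathbb Z_n$, and it joins every vertex $i$ to $i\pm k$ whenever $\xi_k=1$. The *dense* random circulant graph is $G_{1/2}$.

### Previous results

The main theorem of Bandeira, Błasiok, Dmitriev, Faure, Kireeva and Kunisky [1] is that, for an absolute constant $C$,

$$\sqrt n\le \mathbb E\,\vartheta(G_{1/2})\le C\sqrt{n\log\log n}.\tag{1}$$

They reduce $\vartheta$ to a linear program in Fourier space and split the coefficients of its objective into small and large ones. The large ones are controlled by the restricted isometry theorem of Haviv and Regev [6], which carries most of the difficulty.

Chen, Hu, Hu, Wang and Yang [2] recently proved the sharp asymptotic $\mathbb E\,\vartheta(G_{1/2})=(1+o(1))\sqrt n$, which was conjectured in [1]. They smooth the linear program into a nonlinear random fixed-point equation. They analyse this equation using tree fields, Gaussian approximations of growing degree, and Wick–Hermite expansions.

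For the Erdős–Rényi graph $G(n,1/2)$, the order $\sqrt n$ is due to Juhász [7] and the sharp constant to Potechin and Xu [9].

### What is new

The contribution of this note is a short, elementary proof of the following statement.

**Theorem 1.** *For every odd $n\ge3$,*

$$\sqrt n\le \mathbb E\,\vartheta(G_{1/2})\le 91\sqrt n .$$

Since $\log\log n\ge\log\log3>0$, this implies (1) for every odd $n\ge 3$, and it removes the factor $\sqrt{\log\log n}$. We do not recover the asymptotic constant $1$ of [2].

The upper bound is proved directly from the definition of $\vartheta$. It uses no restricted isometry estimate, Fourier transform, duality, concentration inequality, union bound or Gaussian approximation. The lower bound is the usual complementation argument, as in [1].

The proof never uses commutativity, so it gives the same bounds for random Cayley graphs of any finite group (Theorem 3). To my knowledge, this extension is new.

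### The idea and its sources

We bound the semidefinite program for every symmetric circulant objective, not only for $J$. Half of the random edges are used to replace the objective by a centred random matrix $Z$. By Cauchy–Schwarz, the value for $Z$ is at most the square root of the value for $Z^2$. Now $Z^2$ is again circulant, and it is independent of the other half of the edges, so we face the same problem under a square root. As a result, the best constant $M$ in the bound satisfies $M\le\sqrt{32M}$.

Centring the objective by changing its entries on edges is the standard first step, used in [7] and [1]. Rescaled sampling with fresh randomness in each round is borrowed from Gross's golfing scheme [4]. The passage from a moment bound to a uniform bound was suggested by the iterated truncation arguments of de Leeuw, Kahane and Katznelson [3] and of Haagerup and Musat [5]. Here squaring takes the place of truncation. No result from these papers is used.

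## 2. Proof of Theorem 1

For a real symmetric $n\times n$ matrix $R$, write $\|R\|_{\rm op}$ for its operator norm and

$$\|R\|_2=\Big(\tfrac1n\operatorname{Tr}R^2\Big)^{1/2}$$

for its normalised Frobenius norm. Thus $\|R\|_{\rm op}\le\sqrt n\,\|R\|_2$ and $\|J\|_2=\sqrt n$. Define

$$\vartheta(G,R)=\max_{X\in\mathcal X(G)}\operatorname{Tr}(XR).$$

Then $\vartheta(G,J)=\vartheta(G)$ and $\vartheta(G,R)\le\|R\|_{\rm op}$. Adding edges to $G$ cannot increase $\vartheta(G,R)$.

Let $B_k$ be the adjacency matrix of the graph that joins every $i$ to $i\pm k$. Let $\mathcal C$ be the space of real symmetric circulant matrices, that is, matrices of the form

$$R=r_0I+\sum_{k=1}^m R_k,\qquad R_k=r_kB_k,\qquad r_0,\dots,r_m\in\mathbb R .$$

We use two facts about $\mathcal C$.

**(a)** The space $\mathcal C$ contains $J$ and is closed under squaring.

**(b)** If $\sigma=\|R-r_0I\|_2$, then $\|R\|_2^2=r_0^2+\sigma^2$ and $\sum_{k=1}^m\|R_k\|_{\rm op}^2\le2\sigma^2$.

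Fact (b) holds because $R-r_0I$ has zero diagonal, $\sigma^2=2\sum_{k\ge1} r_k^2$, and $\|B_k\|_{\rm op}=2$.

**Proposition 2.** *For every fixed $R\in\mathcal C$ and every $0<p\le1$,*

$$\mathbb E\,\vartheta(G_p,R)\le 32\,p^{-3/2}\,\|R\|_2 .$$

*Proof.* Fix $n$, and let $M$ be the least constant such that

$$\mathbb E\,\vartheta(G_p,R)\le M\,p^{-3/2}\,\|R\|_2\qquad\text{for all }R\in\mathcal C\text{ and all }0<p\le1.\tag{2}$$

The bound $\vartheta(G,R)\le\sqrt n\,\|R\|_2$ shows that $M\le\sqrt n$, so $M$ is finite. Taking $R=I$ and $p=1$ shows that $M\ge1$.

Fix $R\in\mathcal C$, with $r_0$, $R_k$ and $\sigma$ as above, and fix $0<p\le\frac12$. Let $G$ and $H$ be independent copies of $G_p$, and let $\xi_1,\dots,\xi_m$ be the bits defining $G$. Put

$$Z=\sum_{k=1}^m\eta_kR_k,\qquad \eta_k=1-\frac{\xi_k}{p}.$$

**Step 1: sample and square.** Let $X\in\mathcal X(G\cup H)=\mathcal X(G)\cap\mathcal X(H)$. The matrix $R-r_0I-Z=p^{-1}\sum_k\xi_kR_k$ is supported on the edges of $G$, where $X$ vanishes. Hence

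$$\operatorname{Tr}(XR)=r_0+\operatorname{Tr}(XZ).$$

Set $t=\operatorname{Tr}(XZ)$. Since $X\succeq0$ and $\operatorname{Tr}X=1$,

$$0\le\operatorname{Tr}\big(X(Z-tI)^2\big)=\operatorname{Tr}(XZ^2)-t^2\le\vartheta(H,Z^2)-t^2 .$$

Maximising over $X$ gives

$$\vartheta(G\cup H,R)\le r_0+\sqrt{\vartheta(H,Z^2)}.\tag{3}$$

**Step 2: the fourth moment.** The $\eta_k$ are independent, with $\mathbb E\,\eta_k=0$, $\mathbb E\,\eta_k^2\le1/p$ and $|\eta_k|\le1/p$. In particular $\mathbb E\,\eta_k^2\eta_l^2\le p^{-3}$, whether or not $k=l$. Expand

$$\mathbb E\,\|Z^2\|_2^2=\tfrac1n\,\mathbb E\operatorname{Tr}Z^4=\sum_{a,b,c,d}\mathbb E[\eta_a\eta_b\eta_c\eta_d]\cdot\tfrac1n\operatorname{Tr}(R_aR_bR_cR_d).$$

A term vanishes if some index occurs exactly once. In every other term the indices form two pairs $k,k$ and $l,l$, possibly with $k=l$. Such a term has absolute value at most $p^{-3}\|R_k\|_{\rm op}^2\|R_l\|_{\rm op}^2$. There are three ways to pair four positions, so (b) gives

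$$\mathbb E\,\|Z^2\|_2^2\le3p^{-3}\Big(\sum_k\|R_k\|_{\rm op}^2\Big)^2\le12\,p^{-3}\sigma^4.\tag{4}$$

**Step 3: bound $M$ in terms of itself.** The matrix $Z^2$ lies in $\mathcal C$ by (a), and it is determined by $G$. We may therefore condition on $G$ and apply (2) to $H$ and $Z^2$. Averaging over $G$ and using (4),

$$\mathbb E\,\vartheta(H,Z^2)\le Mp^{-3/2}\,\mathbb E\|Z^2\|_2\le\sqrt{12}\,Mp^{-3}\sigma^2.\tag{5}$$

The graph $G\cup H$ is distributed as $G_{2p-p^2}$, which can be coupled to be a subgraph of $G_{2p}$. So $\mathbb E\,\vartheta(G_{2p},R)\le\mathbb E\,\vartheta(G\cup H,R)$. By (3), (5) and the inequality $\mathbb E\sqrt Y\le\sqrt{\mathbb EY}$,

$$\begin{aligned}
\mathbb E\,\vartheta(G_{2p},R)
&\le r_0+\big(\sqrt{12}\,Mp^{-3}\big)^{1/2}\sigma\\
&\le\big(1+\sqrt{12}\,Mp^{-3}\big)^{1/2}\,\|R\|_2\\
&\le\big(4Mp^{-3}\big)^{1/2}\,\|R\|_2\\
&=\sqrt{32M}\,(2p)^{-3/2}\,\|R\|_2 .
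\end{aligned}$$

The second line is Cauchy–Schwarz with $r_0^2+\sigma^2=\|R\|_2^2$. The third uses $Mp^{-3}\ge8$ and $\frac18+\sqrt{12}<4$.

The matrix $R$ was arbitrary, and $2p$ ranges over all of $(0,1]$. Thus (2) holds with $\sqrt{32M}$ in place of $M$. By minimality $M\le\sqrt{32M}$, and since $M$ is finite, $M\le32$. ∎

*Proof of Theorem 1.* Proposition 2 with $R=J$ and $p=\frac12$ gives

$$\mathbb E\,\vartheta(G_{1/2})\le32\cdot2^{3/2}\sqrt n<91\sqrt n .$$

For the lower bound we use Lovász's inequality [8, Corollary 2]: every graph $G$ on $n$ vertices and its complement $\overline G$ satisfy

$$\vartheta(G)\,\vartheta(\overline G)\ge n.\tag{6}$$

The graph $G=G_{1/2}$ has the same distribution as $\overline G$. By the AM–GM inequality,

$$\mathbb E\,\vartheta(G)=\mathbb E\,\frac{\vartheta(G)+\vartheta(\overline G)}2\ge\sqrt n .\qquad∎$$

**Remark (a proof of (6)).** Inequality (6) follows quickly from semidefinite duality. Write $\theta=\vartheta(G)$. The dual program [8, Theorems 3 and 4] provides a symmetric matrix $A$, supported on the edges of $G$, with $\theta I+A\succeq J$. Then $X=(\theta I+A)/(n\theta)$ lies in $\mathcal X(\overline G)$, and $\operatorname{Tr}(XJ)\ge\operatorname{Tr}(J^2)/(n\theta)=n/\theta$.

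**Remark (why no logarithm appears).** The obvious estimate $\operatorname{Tr}(XZ)\le\|Z\|_{\rm op}$ takes a maximum over $n$ random eigenvalues and costs a factor $\sqrt{\log n}$. Our proof bounds $\vartheta(G,R)$ by an operator norm only to see that $M$ is finite. The inequality $M\le\sqrt{32M}$ then removes all dependence on that initial bound.

## 3. Arbitrary finite groups

Let $\Gamma$ be a group of order $n\ge2$. Let $S_1,\dots,S_m$ be the distinct sets $\{s,s^{-1}\}$, where $s$ runs over the non-identity elements. Take independent Bernoulli$(p)$ variables $\xi_1,\dots,\xi_m$. The random Cayley graph $G_p(\Gamma)$ has vertex set $\Gamma$, and it joins $x$ to $y$ when $x^{-1}y\in S_k$ for some $k$ with $\xi_k=1$. This model includes circulant graphs of even order.

**Theorem 3.** *For every group $\Gamma$ of order $n\ge 2$,*

$$\sqrt n\le\mathbb E\,\vartheta(G_{1/2}(\Gamma))\le91\sqrt n .$$

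*Moreover, for every $0<p<1$,*

$$\tfrac1{32}(1-p)^{3/2}\sqrt n\le\mathbb E\,\vartheta(G_p(\Gamma))\le32\,p^{-3/2}\sqrt n .$$

*Proof.* Let $(B_k)_{xy}$ be $1$ if $x^{-1}y\in S_k$ and $0$ otherwise, so that $G_p(\Gamma)$ has adjacency matrix $\sum_k\xi_kB_k$. Let $\mathcal C$ be the real span of $I,B_1,\dots,B_m$. Section 2 used the circulant structure only through (a) and (b), so we check these two facts.

The space $\mathcal C$ consists exactly of the real symmetric matrices with $R_{gx,gy}=R_{xy}$ for all $g,x,y\in\Gamma$. It contains $J$, and squaring preserves both symmetry and this invariance. This is (a).

The $B_k$ are adjacency matrices of edge-disjoint regular graphs of degrees $|S_k|\le2$. Hence $\|B_k\|_{\rm op}=|S_k|$, $\sigma^2=\sum_k|S_k|\,r_k^2$, and $\|R\|_2^2=r_0^2+\sigma^2$. It follows that

$$\sum_k\|R_k\|_{\rm op}^2=\sum_k|S_k|^2r_k^2\le2\sigma^2,$$

which is (b).

So Proposition 2 and Theorem 1 hold for $G_p(\Gamma)$ with the same proofs. This gives both upper bounds and the first lower bound. Finally, the complement of $G=G_p(\Gamma)$ is distributed as $G_{1-p}(\Gamma)$. By (6) and Jensen's inequality,

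$$\mathbb E\,\vartheta(G)\ge\mathbb E\,\frac n{\vartheta(\overline G)}\ge\frac n{\mathbb E\,\vartheta(\overline G)}\ge\tfrac1{32}(1-p)^{3/2}\sqrt n .\qquad∎$$
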